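\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf On the sharp order of the dilatation in Ahlfors' quasicircle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of Ahlfors, a Jordan curve is a quasicircle if and only if it satisfies the reversed Ptolemy inequality with some constant $P$, or equivalently has bounded turning with some constant $B$. The classical proof gives an exponential bound for the dilatation. We determine its true order. Every such curve is a $K$-quasicircle with $K\le 1+C\sqrt{P^2-1}$, where $C$ is absolute, and this is optimal up to the value of $C$ for every $P\ge1$. In terms of bounded turning the optimal order is $B^2$. For quasiconformal reflections the optimal orders are $P^2$ and $B^4$. Sharp lower bounds for the Fredholm eigenvalue follow.
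\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 30C62, 30C75.}
\footnotetext{\emph{Key words and phrases.} Quasicircle, quasiconformal reflection, Ptolemy constant, bounded turning, Teichm\"uller mapping.}

\section{Introduction}

Let $\Gamma$ be a Jordan curve in the Riemann sphere $\sph$. It is a $K$-\emph{quasicircle} if it is the image of a circle under a $K$-quasiconformal homeomorphism of $\sph$. Denote by $Q(\Gamma)$ the infimum of such $K$. A \emph{reflection} in $\Gamma$ is a sense-reversing involution of $\sph$ which fixes $\Gamma$ pointwise. Denote by $R(\Gamma)$ the infimum of the maximal dilatations of quasiconformal reflections in $\Gamma$. It is known that $R(\Gamma)=Q(\Gamma)^2$.

Two constants measure the shape of $\Gamma$ directly. The \emph{Ptolemy constant} is the M\"obius invariant
\[
P(\Gamma)=\sup\frac{|z_1-z_2|\,|z_3-z_4|+|z_2-z_3|\,|z_4-z_1|}{|z_1-z_3|\,|z_2-z_4|}\ \ge 1,
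\]
where $z_1,z_2,z_3,z_4$ are distinct finite points of $\Gamma$ in cyclic order. The \emph{bounded turning constant} $B(\Gamma)$ is the least $B$ such that any two finite points $z,w\in\Gamma$ are joined by a subarc of diameter at most $B|z-w|$. Ahlfors \cite{Ah3} proved in 1963 that $Q(\Gamma)$, $P(\Gamma)$ and $B(\Gamma)$ are finite or infinite together; see also \cite{GeH,Ri}.

The theorem is quantitative, and it is natural to ask how large $Q(\Gamma)$ can be for a given $P(\Gamma)$ or $B(\Gamma)$. Ahlfors' proof estimates extremal distances, deduces that the conformal welding of $\Gamma$ is quasisymmetric, and then applies the Beurling--Ahlfors extension \cite{BA}. The second of these steps costs an exponential. Gol'dshtein, Pchelintsev and Ukhlov \cite{GPU} followed the constants through the argument and obtained a bound of the form $\exp(CB^{10})$. We know of no earlier polynomial bound valid for all quasicircles. The sharp order is known in two related extension problems: it is linear for quasisymmetric functions on the line \cite{Le} and for bi-Lipschitz embeddings of the line in the plane \cite{Ko}. For special curves, values and estimates of $R(\Gamma)$ can be found in \cite{Kr,Ku}, and those of $P(\Gamma)$ in \cite{HK}.

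Our main result says that the dilatation grows at most linearly with the Ptolemy constant.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that every Jordan curve $\Gamma$ satisfies
\[
Q(\Gamma)\le 1+C\sqrt{P(\Gamma)^2-1}.
\]
\end{theorem}

In particular, $R(\Gamma)$ is at most an absolute multiple of $P(\Gamma)^2$. The estimate has the right order over the whole range of $P$.

\begin{theorem}\label{T:sharp}
There is an absolute constant $c>0$ such that for every $t\ge1$ some Jordan curve $\Gamma$ satisfies $P(\Gamma)\le t$ and $Q(\Gamma)\ge 1+c\sqrt{t^2-1}$.
\end{theorem}

For bounded turning the exponent is different.

\begin{theorem}\label{T:bt}
There are absolute constants $C,c>0$ such that for every $t\ge1$,
\[
c\,t^2\le\sup\{Q(\Gamma):B(\Gamma)\le t\}\le C\,t^2 .
\]
\end{theorem}

We do not construct the extension by a formula. Teichm\"uller's theorem reduces the problem to an $L^2$ inequality for conformal metrics, and this inequality is governed by a matrix of zeros and ones which records how the Whitney cells on the two sides of $\Gamma$ are linked.

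Section \ref{S:prel} collects the classical facts that we use. In Section \ref{S:matrix} the extremal dilatation is bounded by the squared norm of the linking matrix. In Section \ref{S:test} we show that this norm can be tested on characteristic functions. The test is carried out in Section \ref{S:proof}, which completes the proof of Theorem \ref{T:main}. Section \ref{S:example} contains the curves needed for Theorem \ref{T:sharp}. Theorem \ref{T:bt} and the bounds for the Fredholm eigenvalue are derived in Section \ref{S:bt}. We do not determine the best values of the absolute constants.

\section{Preliminaries}\label{S:prel}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The upper half-plane is $\HH$, the unit disk is $\Delta$, and $\Delta(x,r)$ is the disk with centre $x$ and radius $r$. For an interval $I$, we denote by $|I|$ its length and by $kI$ the concentric interval of length $k|I|$. The components of $\sph\setminus\Gamma$ are $\Omega_1$ and $\Omega_2$.

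\subsection{Reflections and Dirichlet integrals}

The following lemma is known (see \cite{Ku,Sm}); we recall the proof.

\begin{lemma}\label{L:RQ}
$R(\Gamma)=Q(\Gamma)^2$.
\end{lemma}

\begin{proof}
Conjugating the reflection in a circle by a quasiconformal map gives $R\le Q^2$. Conversely, let $r$ be a $K$-quasiconformal reflection in $\Gamma$. It interchanges the standard conformal structure and its pull-back by $r$. The pointwise hyperbolic midpoint of these two structures is therefore $r$-invariant, and it has dilatation at most $\sqrt K$. Let $F$ be a $\sqrt K$-quasiconformal map taking it to the standard structure. Then $F\circ r\circ F^{-1}$ is an anticonformal involution fixing $F(\Gamma)$ pointwise, so $F(\Gamma)$ is a circle.
\end{proof}

For a quasicircle $\Gamma$, let $D(\Gamma)$ be the least constant $D$ such that
\[
D^{-1}\iint_{\Omega_1}|\nabla u|^2\le\iint_{\Omega_2}|\nabla u|^2\le D\iint_{\Omega_1}|\nabla u|^2
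\]
for all functions $u$ continuous on $\sph$ and harmonic off $\Gamma$. Composing $u$ with a reflection and using the Dirichlet principle gives Ahlfors' inequality \cite{Ah1},
\begin{equation}\label{E:DR}
D(\Gamma)\le R(\Gamma).
\end{equation}

We also need the Ahlfors--Weill theorem \cite{AW}. If the Schwarzian derivative of a conformal map $g$ of $\Delta$ satisfies $(1-|z|^2)^2|S_g(z)|\le 2k<2$ on $\Delta$, then $g$ has a $\frac{1+k}{1-k}$-quasiconformal extension to $\sph$.

\subsection{Harmonic measure}

\begin{lemma}\label{L:harm}
Let $\Omega\subset\C$ be a domain bounded by a Jordan curve in $\sph$. Let $\omega$ be its harmonic measure at $x\in\Omega$, and put $\delta=\dist(x,\partial\Omega)$. Then for $t\ge1$ and every finite $u\in\partial\Omega$,
\[
\omega\{z:|z-x|>t\delta\}\lesssim t^{-1/4},\qquad
\omega\{z:|z-u|<\delta/t\}\lesssim t^{-1/4}.
\]
\end{lemma}

\begin{proof}
By Prawitz' theorem (see \cite[Chapter 2]{Du}), every univalent function $g$ on $\Delta$ satisfies
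\[
\int_0^{2\pi}|g(e^{i\theta})|^{1/4}\,d\theta\lesssim\big(|g(0)|+|g'(0)|\big)^{1/4}.
\]
Let $f:\Delta\to\Omega$ be conformal with $f(0)=x$, so that $|f'(0)|\le4\delta$ by Koebe's theorem. Apply the inequality to $g=f-x$ and to $g=1/(f-u)$. The quantity $|g(0)|+|g'(0)|$ is at most $4\delta$ in the first case and $5/\delta$ in the second. Chebyshev's inequality gives the result.
\end{proof}

\subsection{Teichm\"uller mappings of polygons}\label{S:poly}

Let $\cQ$ be the set of nonzero rational functions $\vp$ which are real on $\R$, have no poles off $\R$, and satisfy $\|\vp\|=\iint_\HH|\vp|<\infty$. The $\vp$-length of a curve $\gamma$ is $|\gamma|_\vp=\int_\gamma|\vp|^{1/2}|dz|$. For $z,w\in\HH\cup\R$, let $d_\vp(z,w)$ be the infimum of the $\vp$-lengths of curves joining $z$ to $w$ through $\HH$. The poles of $\vp$ are simple, so $d_\vp$ is continuous.

Let $h$ be an increasing homeomorphism of $\R$, with $h(\infty)=\infty$, and let $E\subset\R\cup\{\infty\}$ be a finite set containing $0,1,\infty$. We use three classical facts; see \cite{Ah2,RS,St}.

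\begin{itemize}
\item[(T1)] There is a quasiconformal self-map $g$ of $\HH$ with $g=h$ on $E$ which is either conformal or a Teichm\"uller mapping. In the latter case, if $K$ is its dilatation, there are $\vp,\psi\in\cQ$, with poles only in $E$ and $h(E)$ respectively, in whose natural parameters $g$ is $\xi+i\eta\mapsto K\xi+i\eta$. In particular $\|\psi\|=K\|\vp\|$.

\item[(T2)] With finitely many exceptions, the vertical trajectories of $\psi$ in $\HH$ are cross-cuts which end orthogonally at regular points of $\psi$ in $\R\setminus h(E)$. They sweep out finitely many strips, which are rectangles in the natural parameter.

\item[(T3)] A closed trajectory of a holomorphic quadratic differential on a Riemann surface has least length, in the metric of the differential, in its free homotopy class \cite[\S17]{St}.
\end{itemize}

\section{A matrix bound for the extremal dilatation}\label{S:matrix}

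In this section and the next, $h$ is an increasing homeomorphism of $\R$. Put $m(L)=|h(L)|$ for an interval $L$. Let $\cD$ be the family of closed dyadic intervals, and let
\[
\cE=\{h^{-1}(I):I\in\cD\}.
\]
We assume that no endpoint of a member of $\cD$ is an endpoint of a member of $\cE$. This can be arranged by adding a constant to $h$, since only countably many constants are excluded.

Two intervals \emph{cross} if their interiors meet and neither contains the other. Two members of the same family never cross. Members of different families cross if and only if one of them, and then each of them, contains exactly one endpoint of the other. We call $I\in\cD$ and $J\in\cE$ \emph{linked}, and write $I\sim J$ or $J\sim I$, if
\begin{equation}\label{E:link}
I\text{ crosses }J,\qquad |I|\le|J|,\qquad m(J)\le 2\,m(5I).
\end{equation}
The \emph{linking matrix} $A$ is the symmetric matrix indexed by $\cD\cup\cE$ whose entry at $(U,V)$ is $1$ if $U\sim V$ and $0$ otherwise. Let $\|A\|$ be its norm on $\ell^2(\cD\cup\cE)$.

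\begin{theorem}\label{T:matrix}
If $\|A\|<\infty$, then $h$ has a $K$-quasiconformal extension to $\HH$ with $K\lesssim\|A\|^2$.
\end{theorem}

The proof rests on a converse of the length--area method. The lemma below is a variant of the approximation by polygons of Reich and Strebel \cite{RS}. It is close to Kerckhoff's formula \cite{Ke} and to the description of the extremal dilatation by heights in \cite{GaH}.

\begin{lemma}\label{L:dual}
Let $M\ge1$. Suppose that for every $\vp\in\cQ$ there is a Borel function $\rho\ge0$ on $\HH$ such that $\iint_\HH\rho^2\le M\|\vp\|$ and
\begin{equation}\label{E:dom}
\int_\beta\rho\,|dw|\ge d_\vp(x,y)
\end{equation}
for all $x,y\in\R$ and every smooth cross-cut $\beta$ of $\HH$ from $h(x)$ to $h(y)$. Then $h$ has an $M$-quasiconformal extension to $\HH$.
\end{lemma}

\begin{proof}
Fix $E$ as in Section \ref{S:poly}. We claim that the map $g$ in (T1) has dilatation $K\le M$. We may assume that it is not conformal.

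Let $\beta$ be a non-exceptional vertical trajectory of $\psi$. Then $\alpha=g^{-1}(\beta)$ is a vertical trajectory of $\vp$, and $|\alpha|_\vp=|\beta|_\psi$. Let $S$ and $T$ be the components of $\R\setminus E$ which contain the ends of $\alpha$. Since $g(S)=h(S)$ and $g(T)=h(T)$, the ends of $\beta$ are $h(x)$ and $h(y)$ for some $x\in S$, $y\in T$.

If $\gamma$ joins $x$ to $y$ through $\HH$, then $\gamma$ and its mirror image form a loop which is freely homotopic in $\sph\setminus E$ to the closed trajectory $\alpha\cup\overline\alpha$. By (T3), $|\gamma|_\vp\ge|\alpha|_\vp$. Hence
\[
|\beta|_\psi=|\alpha|_\vp\le d_\vp(x,y)\le\int_\beta\rho\,|dw|.
\]
Integrate this with respect to the horizontal natural parameter of $\psi$ over the strips in (T2). We obtain
\[
\|\psi\|\le\iint_\HH\rho\,|\psi|^{1/2}\le\big(M\|\vp\|\,\|\psi\|\big)^{1/2}.
\]
Since $\|\psi\|=K\|\vp\|$, the claim follows.

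Now let $E$ run through an increasing sequence of finite sets with dense union. The corresponding maps $g$ are $M$-quasiconformal and agree at $0,1,\infty$. A subsequence converges, uniformly on the closed half-plane in the spherical metric, to an $M$-quasiconformal map with boundary values $h$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T:matrix}.}
Given $\vp\in\cQ$, we construct $\rho$ by means of chains of Whitney boxes, in the manner of Jones \cite{Jo}.

\smallskip
\emph{Step 1.} For $I\in\cD$ put
\[
Y_I=5I\times[\,|I|,2|I|\,],\qquad s(I)=|I|\max_{Y_I}|\vp|^{1/2}.
\]
By the mean value inequality, $s(I)^2$ is at most $4/\pi$ times the integral of $|\vp|$ over the $\frac12|I|$-neighbourhood of $Y_I$. These neighbourhoods lie in $\HH$ and have bounded overlap. Thus
\begin{equation}\label{E:s}
\sum_{I\in\cD}s(I)^2\lesssim\|\vp\|.
\end{equation}

\emph{Step 2.} The closed boxes
\[
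W_J=h(J)\times[\,m(J)/2,\,m(J)\,],\qquad J\in\cE,
\]
tile $\HH$. Call $J$ and $J'$ \emph{neighbours} if $W_J\cap W_{J'}\ne\emptyset$; we allow $J'=J$. Neighbours have a common endpoint and satisfy $m(J')\ge m(J)/2$.

Let $T_J$ be the union of the horizontal segment $H_J=J\times\{|J|\}$ and all the vertical segments $\{p\}\times[\,|J'|,|J|\,]$, where $J'$ is a neighbour of $J$ with $|J'|\le|J|$ and $p$ is a common endpoint of $J$ and $J'$. Then $T_J$ is connected, and $T_J\cap T_{J'}\neq\emptyset$ whenever $J$ and $J'$ are neighbours. We claim that
\begin{equation}\label{E:cover}
T_J\subset\bigcup_{I\sim J}Y_I .
\end{equation}

Let $p$ and $J'$ be as above and let $|J'|\le y\le|J|$. Take $I\in\cD$ with $p\in I$ and $y/2<|I|\le y$. Then $p+iy\in Y_I$. The point $p$ is interior to $I$ and $|I|\le|J|$, so $I$ does not contain the other endpoint of $J$. Hence $I$ crosses $J$. Since $|J'|<2|I|$, we have $J'\subset5I$, and so $m(5I)\ge m(J)/2$. Therefore $I\sim J$. For $J'=J$ the same argument gives $H_J\subset Y_I$. This proves \eqref{E:cover}, and shows also that $\|A\|\ge1$.

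The set $T_J$ lies in one horizontal and two vertical lines, so $T_J\cap Y_I$ has Euclidean length at most $7|I|$. The total $\vp$-length $\ell_J$ of $T_J$ thus satisfies $\ell_J\le7\sum_{I\sim J}s(I)$. By \eqref{E:s},
\begin{equation}\label{E:ell}
\sum_{J\in\cE}\ell_J^2\lesssim\|A\|^2\|\vp\|.
\end{equation}

\emph{Step 3.} Let $W_J^+$ be the $\frac14m(J)$-neighbourhood of $W_J$, and define
\[
\rho=\sum_{J\in\cE}\frac{4\ell_J}{m(J)}\,\chi_{W_J^+}.
\]
The sets $W_J^+$ have bounded overlap and area $\lesssim m(J)^2$. By \eqref{E:ell}, $\iint_\HH\rho^2\lesssim\|A\|^2\|\vp\|$.

Let $\beta$ be a cross-cut from $h(x)$ to $h(y)$. If $\beta$ meets $W_J$, then it has length at least $m(J)/4$ in $W_J^+$, since it must leave this set. Hence
\[
\int_\beta\rho\,|dw|\ge\sum_{W_J\cap\beta\ne\emptyset}\ell_J .
\]
For $w,w'\in\beta$ there are distinct $J_1,\dots,J_k\in\cE$, whose boxes all meet $\beta$, such that consecutive ones are neighbours, $w\in W_{J_1}$ and $w'\in W_{J_k}$. The set $T_{J_1}\cup\dots\cup T_{J_k}$ is connected. So $H_{J_1}$ and $H_{J_k}$ are joined in $\HH$ by a curve of $\vp$-length at most $\int_\beta\rho\,|dw|$. As $w\to h(x)$ and $w'\to h(y)$, these two segments shrink to $x$ and $y$. This gives \eqref{E:dom}, and the theorem follows from Lemma \ref{L:dual}. \qed

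\section{A testing condition for the linking matrix}\label{S:test}

For a finite set $\cB\subset\cD\cup\cE$ and $U\in\cD\cup\cE$, put
\[
n_\cB(U)=\#\{V\in\cB:V\sim U\}.
\]
Thus $n_\cB=A\chi_\cB$. The norm of a general matrix is not controlled, up to an absolute constant, by its action on characteristic functions. For the linking matrix it is.

\begin{theorem}\label{T:test}
Suppose that
\begin{equation}\label{E:test}
\sum_{U\in\cD\cup\cE}n_\cB(U)^2\le N^2\,\#\cB
\end{equation}
for every finite set $\cB\subset\cD\cup\cE$. Then $\|A\|\lesssim N$.
\end{theorem}

We split the crossing graph into layers by distance from a root, a device used by Gy\'arf\'as \cite{Gy} to colour such graphs. We then apply the maximal function argument familiar from Carleson's embedding theorem and from Sawyer's testing conditions \cite{Sa}. The following convexity property is needed.

\begin{lemma}\label{L:convex}
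Let $V_1\subset V_2\subset V_3$ belong to the same family. If $U\sim V_1$ and $U\sim V_3$, then $U\sim V_2$.
\end{lemma}

\begin{proof}
Each of $V_1$ and $V_3$ contains exactly one endpoint of $U$. Hence so does $V_2$, and $V_2$ crosses $U$. The quantities $|V|$, $m(V)$ and $m(5V)$ increase with $V$. So each inequality in \eqref{E:link} passes to $V_2$ from either $V_1$ or $V_3$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T:test}.}
It is enough to bound the restriction of $A$ to a finite set $\cV\subset\cD\cup\cE$. Join two members of $\cV$ by an edge if they cross. Linked intervals cross, so we may treat the components of this graph separately and assume that it is connected.

\smallskip
\emph{Step 1.} Choose $U_0\in\cV$ maximal under inclusion, and let $\cL_k$ be the set of vertices at graph distance $k$ from $U_0$. The graph is bipartite. Hence each $\cL_k$ lies in one of the two families, and every edge joins consecutive layers. We claim that
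\begin{equation}\label{E:notin}
V\not\subset U\qquad\text{for }V\in\cL_k,\ U\in\cL_{k+1}.
\end{equation}

Suppose that $V\subset U$, and take a path $V=X_k,X_{k-1},\dots,X_0=U_0$ with $X_j\in\cL_j$. Assume that $X_j\subset U$ for some $j\ge1$. The interval $X_{j-1}$ crosses $X_j$, so it meets the interior of $U$ and does not contain $U$. It does not cross $U$, because their layers are not consecutive. Therefore $X_{j-1}\subset U$. By induction $U_0\subset U$, which contradicts the choice of $U_0$.

\smallskip
\emph{Step 2.} For $U\in\cL_{k+1}$, let $O(U)$ be the set of $V\in\cL_k$ which are linked to $U$ and have their left endpoint in $U$. Put $O(U_0)=\emptyset$ and
\[
Sg(U)=\sum_{V\in O(U)}g(V).
\]
Define $S'$ in the same way with right endpoints. The restriction of $A$ to $\cV$ is $S+S'+(S+S')^*$. We estimate $S$; the estimate of $S'$ is its mirror image.

Order $\cV$ first by layers, then by increasing left endpoint, and then by decreasing length. By a \emph{block} we mean a set of consecutive elements in this order. We claim that each nonempty $O(U)$ is a block.

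Let $U\in\cL_{k+1}$. The members of $\cL_k$ with left endpoint in $U$ form a block. By \eqref{E:notin}, they all contain the right endpoint of $U$ in their interiors. They belong to one family, so they are nested, and they decrease along the block. By Lemma \ref{L:convex}, those linked to $U$ are consecutive.

\smallskip
\emph{Step 3.} Let $g\ge0$ be a function on $\cV$, and let $g^*(V)$ be the largest mean value of $g$ over a block containing $V$. The discrete Hardy--Littlewood inequality gives $\|g^*\|_2\lesssim\|g\|_2$. Put $\cB_t=\{V:g^*(V)>t\}$.

Let $a(U)$ be the mean value of $g$ over $O(U)$, with $a(U)=0$ if $O(U)$ is empty. If $a(U)>t$, then $O(U)\subset\cB_t$, and so $\#O(U)\le n_{\cB_t}(U)$. By \eqref{E:test},
\begin{align*}
\|Sg\|_2^2&=\sum_U a(U)^2\big(\#O(U)\big)^2=\int_0^\infty2t\sum_{a(U)>t}\big(\#O(U)\big)^2\,dt\\
&\le N^2\int_0^\infty2t\,\#\cB_t\,dt=N^2\|g^*\|_2^2\lesssim N^2\|g\|_2^2 .
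\end{align*}
This proves the theorem. \qed

\section{Linked intervals and the Ptolemy constant}\label{S:proof}

Let $P=P(\Gamma)<\infty$. By M\"obius invariance we may assume that $\infty\in\Gamma$. Let $f_1:\HH\to\Omega_1$ be conformal and $f_2:\HH\to\Omega_2$ anticonformal, both fixing $\infty$. The welding $h=f_2^{-1}\circ f_1$ is an increasing homeomorphism of $\R$. After composing $f_2$ with a translation, $h$ satisfies the assumption on endpoints made in Section \ref{S:matrix}.

For an interval $L$ with midpoint $b$, put $\zeta(L)=b+i|L|$. Define
\[
x_I=f_1(\zeta(I))\quad(I\in\cD),\qquad x_J=f_2(\zeta(h(J)))\quad(J\in\cE),
\]
and $\delta_U=\dist(x_U,\Gamma)$ for $U\in\cD\cup\cE$. The points $\zeta(I)$, $I\in\cD$, are uniformly separated in the hyperbolic metric of $\HH$. By the Schwarz lemma, the hyperbolic diameter of $\Delta(x_U,c_0\delta_U)$ in $\Omega_1$ or $\Omega_2$ tends to $0$ with $c_0$, uniformly in $U$ and $\Gamma$. So there is an absolute constant $c_0\in(0,1)$ for which the disks
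\[
\Delta_U=\Delta(x_U,c_0\delta_U),\qquad U\in\cD\cup\cE,
\]
are pairwise disjoint.

\begin{lemma}\label{L:dist}
If $I\sim J$, then $\big(|x_I-x_J|+\delta_I+\delta_J\big)^2\lesssim P\,\delta_I\delta_J$.
\end{lemma}

\begin{proof}
Let $I\in\cD$, $J\in\cE$, and let $p$ be the endpoint of $J$ in $I$. Put
\[
J^*=h^{-1}(3h(J)),\qquad L=5I\cap J^*.
\]
Since $L\supset5I\cap J$ and $|J|\ge|I|$, we have $|L|\ge|I|$. If $5I\subset J^*$, then $m(L)=m(5I)\ge m(J)/2$. Otherwise $L$ contains $p$ and an endpoint of $J^*$, and $m(L)\ge m(J)$. Thus
\[
L\subset5I,\quad|L|\ge|I|,\qquad h(L)\subset3h(J),\quad|h(L)|\ge\tfrac12|h(J)|.
\]
The endpoints of $L$ cut $\R$ into three open intervals. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be their images under $f_1=f_2\circ h$. By the last display, each $\Gamma_k$ has harmonic measure at least an absolute constant $\kappa>0$, both at $x_I$ in $\Omega_1$ and at $x_J$ in $\Omega_2$.

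From here on $I$ and $J$ play symmetric roles, so assume that $\delta_I\le\delta_J$. Fix an absolute constant $t\ge1$ so large that both measures in Lemma \ref{L:harm} are less than $\kappa/4$. We can choose first $u_k\in\Gamma_k$ and then $v_k\in\Gamma_k$ such that for all $k,l\in\{1,2,3\}$,
\[
|u_k-x_I|\le t\delta_I,\qquad|v_k-x_J|\le t\delta_J,\qquad|v_k-u_l|\ge\delta_J/t .
\]
Put $\Sigma=|x_I-x_J|+\delta_I+\delta_J$. For all $k,l$,
\[
\Sigma\le|u_l-v_k|+(2t+2)\delta_J\lesssim|u_l-v_k|.
\]

Read the six points in their cyclic order on $\Gamma$. The points $u_k$ and $v_k$ are consecutive for each $k$, so the letter changes at least three times. The number of changes is even, hence at least four. We can therefore find $z_1,z_2,z_3,z_4$ in cyclic order, with $z_1,z_3$ among the $u_k$ and $z_2,z_4$ among the $v_k$. Then
\[
\Sigma^2\lesssim|z_1-z_2|\,|z_3-z_4|\le P\,|z_1-z_3|\,|z_2-z_4|\le4t^2P\,\delta_I\delta_J .\qedhere
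\]
\end{proof}

\begin{lemma}\label{L:pack}
Condition \eqref{E:test} holds with $N\lesssim P$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $\cB_j=\{V\in\cB:2^j\le\delta_V<2^{j+1}\}$ and $b_j=\#\cB_j$. Let $\chi_j$ be the characteristic function of the union of the disks $\Delta_V$, $V\in\cB_j$. Then $\iint\chi_j\asymp4^jb_j$. Denote by $\cM$ the Hardy--Littlewood maximal operator in the plane, and put
\[
F=\sum_j2^{-j}\cM\chi_j .
\]

Fix $U$ and $z\in\Delta_U$. By Lemma \ref{L:dist}, all the disks $\Delta_V$ with $V\in\cB_j$ and $V\sim U$ lie in one disk $\Delta(z,r)$ with $r^2\asymp P\delta_U2^j$. They are disjoint, so
\[
4^jn_{\cB_j}(U)\lesssim\iint_{\Delta(z,r)}\chi_j\lesssim P\delta_U2^j\,\cM\chi_j(z).
\]
Summation over $j$ gives $n_\cB(U)\lesssim P\delta_UF(z)$. Square this inequality and average it over $\Delta_U$. Since the disks $\Delta_U$ are disjoint,
\[
\sum_Un_\cB(U)^2\lesssim P^2\sum_U\iint_{\Delta_U}F^2\le P^2\iint_\C F^2 .
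\]
Finally, H\"older's inequality and the boundedness of $\cM$ on $L^{4/3}$ and $L^4$ give
\begin{align*}
\iint_\C F^2&\le2\sum_{j\le k}2^{-j-k}\|\cM\chi_j\|_{4/3}\|\cM\chi_k\|_4
\lesssim\sum_{j\le k}2^{-j-k}(4^jb_j)^{3/4}(4^kb_k)^{1/4}\\
&\le\sum_{j\le k}2^{-(k-j)/2}(b_j+b_k)\lesssim\#\cB .\qedhere
\end{align*}
\end{proof}

For $P$ close to $1$ we need a separate estimate, which is a routine application of the Ahlfors--Weill theorem. In it we drop the normalization $\infty\in\Gamma$.

\begin{lemma}\label{L:small}
Put $\eps=\sqrt{P^2-1}$. There is an absolute constant $\eps_0>0$ such that $Q(\Gamma)-1\lesssim\eps$ whenever $\eps\le\eps_0$.
\end{lemma}

\begin{proof}
We may assume that $P<2$. Fix $x\in\Omega_1$ and let $g:\Delta\to\Omega_1$ be conformal. The value of $(1-|z|^2)^2|S_g(z)|$ at $z=g^{-1}(x)$ does not depend on the choice of $g$, and it is unchanged when a M\"obius map is applied to $\Gamma$ and $x$. By the Ahlfors--Weill theorem, it suffices to show that this value is $\lesssim\eps$.

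First normalize so that $x=\infty$ and the diameter of $\Gamma$ is attained at $\pm1$. The two arcs from $-1$ to $1$ meet the imaginary axis at points $is$ and $is'$, with $|s|,|s'|\le\sqrt3$. The quadruple $-1,is,1,is'$ shows that $|s-s'|\ge1/P$, so we may assume that $|s|\ge1/4$. Now apply a M\"obius map taking $-1,is,1$ to the cube roots of unity $w_1,w_2,w_3$. The image of $x$ is not on the unit circle. After composing with $1/z$ if necessary, we have $|x|\le r_0<1$. Here $r_0$ is absolute, because $s$ ranges over the compact set $1/4\le|s|\le\sqrt3$.

Let $z$ be a finite point on the arc of $\Gamma$ from $w_1$ to $w_2$ which omits $w_3$, and put $d_k=|z-w_k|$. Then $d_1+d_2\le Pd_3$. By Ptolemy's inequality, $d_1,d_2,d_3$ satisfy the triangle inequalities. A direct computation gives
\[
3(1-|z|^2)^2=\big((d_1+d_2)^2-d_3^2\big)\big(d_3^2-(d_1-d_2)^2\big)\le\eps^2d_3^4\le\eps^2(1+|z|)^4 .
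\]
The same holds on the other two arcs. Hence $\Gamma$ lies in the annulus $1/\tau\le|z|\le\tau$, where $\tau=(\sqrt3+\eps)/(\sqrt3-\eps)$. On the ray from $0$ through $w_3$ we have $d_1+d_2\ge2d_3$, so the arc from $w_1$ to $w_2$ avoids this ray. The corresponding statement holds for the other arcs, and so $\Gamma$ winds once around $0$. For small $\eps_0$ we have $x\in\Delta(0,1/\tau)$, and therefore
\[
\Delta(0,1/\tau)\subset\Omega_1\subset\Delta(0,\tau).
\]

Choose $g(z)=\sum_{n\ge1}a_nz^n$ with $a_1>0$. By the Schwarz lemma, $1/\tau\le a_1\le\tau$ and $|g^{-1}(x)|\le\tau r_0$. The Taylor coefficients of a holomorphic function bounded by $1$ on $\Delta$ satisfy $|c_n|\le1-|c_0|^2$ for $n\ge1$. Applied to $g(z)/(\tau z)$, this gives $|a_n|\le\tau(1-\tau^{-4})\lesssim\eps$ for $n\ge2$. If $\eps_0$ is small, it follows that $|S_g|\lesssim\eps$ on the disk $|z|\le(1+r_0)/2$, and this disk contains $g^{-1}(x)$.
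\end{proof}

\noindent\textbf{Proof of Theorem \ref{T:main}.}
We may assume that $P<\infty$ and use the notation from the beginning of this section. By Lemma \ref{L:pack} and Theorem \ref{T:test}, the linking matrix of the welding $h$ satisfies $\|A\|\lesssim P$. By Theorem \ref{T:matrix}, $h$ has a $K$-quasiconformal extension $g$ to $\HH$ with $K\lesssim P^2$.

The map $f_2\circ g\circ f_1^{-1}:\overline\Omega_1\to\overline\Omega_2$ is the identity on $\Gamma$. Together with its inverse it defines a reflection in $\Gamma$ which is $K$-quasiconformal off $\Gamma$. By the qualitative theorem of Ahlfors, $\Gamma$ is a quasicircle, and quasicircles are removable for $K$-quasiconformal homeomorphisms. Hence $R(\Gamma)\lesssim P^2$, and $Q(\Gamma)\lesssim P$ by Lemma \ref{L:RQ}.

If $\sqrt{P^2-1}>\eps_0$, then $P\lesssim\sqrt{P^2-1}$ and the theorem follows. Otherwise it follows from Lemma \ref{L:small}. \qed

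\section{An example attaining the order of the bound}\label{S:example}

The boundary of a thin sector has $Q\asymp\sqrt P$ only. To reach the order $P$, we coil a long U-shaped polygon into a disk of comparable area.

\begin{lemma}\label{L:example}
For every integer $n\ge2$ there is a Jordan curve $\Gamma^{(n)}$ with
\[
B(\Gamma^{(n)})\le140n,\qquad D(\Gamma^{(n)})\gtrsim n^4 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $N=n^2$ and
\[
Z=[0,2N+1]\times[-2,2],\qquad\Pi=Z\setminus\big([0,2N)\times(-1,1)\big).
\]
On $Z$ define
\[
\Phi(t+is)=re^{it/n},\qquad r=3n+\frac tn+s\in[2n,7n].
\]
We have $\Phi_s=e^{it/n}$ and $\Phi_t=(1/n+ir/n)e^{it/n}$. Thus $\Phi$ is $8$-Lipschitz, and its Jacobian has modulus at least $2$.

Suppose that $z=t+is$ and $z'=t'+is'$ in $Z$ satisfy $d=|\Phi(z)-\Phi(z')|\le1/10$. Write $(t-t')/n=2\pi k+\theta$ with $k\in\mathbb Z$ and $|\theta|\le\pi$. Then $|r-r'|\le d$, and
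\[
d\ge2\sqrt{rr'}\,|\sin(\theta/2)|\ge n|\theta|.
\]
Since $r-r'=2\pi k+\theta+s-s'$ and $|s-s'|\le4$, we must have $k=0$. Hence $|t-t'|\le d$ and $|s-s'|\le2d$, so that
\begin{equation}\label{E:inv}
|z-z'|\le3d .
\end{equation}
In particular $\Phi$ is injective. It changes Dirichlet integrals by at most an absolute factor. Let $\Gamma^{(n)}=\Phi(\partial\Pi)$, and let $\Omega_1$ be the image of the interior of $\Pi$.

\smallskip
\emph{Step 2.} Let $z,z'\in\partial\Pi$ and $d=|\Phi(z)-\Phi(z')|$. If $d>1/10$, then $\diam\Gamma^{(n)}\le14n\le140nd$. If $d\le1/10$, then $|z-z'|<1$ by \eqref{E:inv}. So $z$ and $z'$ lie on the same side or on adjacent sides of $\Pi$, and are joined in $\partial\Pi$ by an arc of length at most $2|z-z'|$. Its image has diameter at most $48d$. This proves that $B(\Gamma^{(n)})\le140n$.

\smallskip
\emph{Step 3.} Define a continuous function on $\Pi$ by
\[
v(t+is)=\begin{cases}
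\operatorname{sgn}s,&t\le N,\\
(2-t/N)\operatorname{sgn}s,&N\le t\le2N,\\
0,&t\ge2N.
\end{cases}
\]
Its Dirichlet integral is $2/N$. Let $u$ be continuous on $\sph$, harmonic off $\Gamma^{(n)}$, and equal to $v\circ\Phi^{-1}$ on $\Gamma^{(n)}$. By the Dirichlet principle,
\[
\iint_{\Omega_1}|\nabla u|^2\lesssim1/N .
\]
The map $\Phi$ takes the rectangle $X=(0,N)\times(-1,1)$ into $\Omega_2$. Along each vertical segment of $X$, the function $u\circ\Phi$ goes from $-1$ to $1$. Therefore
\[
\iint_{\Omega_2}|\nabla u|^2\gtrsim\iint_X|\nabla(u\circ\Phi)|^2\ge2N .
\]
It follows that $D(\Gamma^{(n)})\gtrsim N^2=n^4$.
\end{proof}

We pass to the Ptolemy constant by the elementary inequality (cf.\ \cite{GeH})
\begin{equation}\label{E:PB}
P(\Gamma)\le2B(B+1)\le4B^2,\qquad B=B(\Gamma).
\end{equation}
To check it, relabel the four points cyclically so that $|z_1-z_3|\le|z_2-z_4|$ and $z_2$ lies on an arc from $z_1$ to $z_3$ of diameter at most $B|z_1-z_3|$. Then $|z_1-z_2|$ and $|z_2-z_3|$ are at most $B|z_1-z_3|$. By the triangle inequality, $|z_3-z_4|$ and $|z_4-z_1|$ are at most $(B+1)|z_2-z_4|$.

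\medskip
\noindent\textbf{Proof of Theorem \ref{T:sharp}.}
By Lemmas \ref{L:example} and \ref{L:RQ}, together with \eqref{E:DR} and \eqref{E:PB},
\begin{equation}\label{E:ex}
P(\Gamma^{(n)})\le(280n)^2,\qquad Q(\Gamma^{(n)})\gtrsim n^2 .
\end{equation}
Let $t_0$ be a sufficiently large absolute constant.

\emph{Case 1.} $t\ge t_0$. Take the largest $n$ with $(280n)^2\le t$. Then $P(\Gamma^{(n)})\le t$ and $Q(\Gamma^{(n)})-1\gtrsim t$.

\emph{Case 2.} $1\le t<t_0$. Let $\Gamma$ bound a sector of angle $\alpha\in(0,\pi]$, where $\sin(\alpha/2)=1/t$. It is known that $P(\Gamma)=1/\sin(\alpha/2)=t$ \cite{HK} and that $R(\Gamma)=(2\pi-\alpha)/\alpha$ (see \cite{GeH,Ku}). Since $\alpha$ is bounded away from $0$,
\[
Q(\Gamma)-1\gtrsim\pi-\alpha\gtrsim\cot(\alpha/2)=\sqrt{t^2-1}.
\]
This proves the theorem. \qed

\section{Bounded turning and the Fredholm eigenvalue}\label{S:bt}

\noindent\textbf{Proof of Theorem \ref{T:bt}.}
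Theorem \ref{T:main} and \eqref{E:PB} give $Q(\Gamma)\lesssim B(\Gamma)^2$. For the lower bound, take a circle if $t<280$. If $t\ge280$, take $\Gamma^{(n)}$ with $n=\lfloor t/140\rfloor$. Then $B(\Gamma^{(n)})\le t$, and $Q(\Gamma^{(n)})\gtrsim t^2$ by \eqref{E:ex}. \qed

\medskip
The \emph{Fredholm eigenvalue} of a quasicircle is
\[
\lambda(\Gamma)=\frac{D(\Gamma)+1}{D(\Gamma)-1}\in(1,\infty].
\]
For a smooth curve it is the least nontrivial positive eigenvalue of the Neumann--Poincar\'e integral equation, and it governs the rate of convergence of the Neumann series \cite{Ah1}.

\begin{cor}
Every quasicircle $\Gamma$ satisfies
\[
D(\Gamma)\le R(\Gamma)\lesssim P(\Gamma)^2\lesssim B(\Gamma)^4,\qquad
\lambda(\Gamma)-1\gtrsim P(\Gamma)^{-2}\gtrsim B(\Gamma)^{-4}.
\]
For the curves $\Gamma^{(n)}$, all terms in the first chain are comparable to $n^4$ and all terms in the second to $n^{-4}$. Thus none of these orders can be improved.
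\end{cor}

\begin{proof}
The first chain follows from \eqref{E:DR}, Lemma \ref{L:RQ}, Theorem \ref{T:main} and \eqref{E:PB}. The second follows from the first, since $\lambda-1=2/(D-1)$. For $\Gamma^{(n)}$, Lemma \ref{L:example} gives $D\gtrsim n^4$ and $B^4\lesssim n^4$, so all terms of the first chain are comparable to $n^4$. Hence $D-1\asymp n^4$ for large $n$. The finitely many remaining curves are not circles, so they have $D>1$ and affect only the constants.
\end{proof}

\end{document}
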